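\documentclass{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alem}{Lemma}
\renewcommand{\thealem}{A.\arabic{alem}}

\begin{document}

\title[A short proof of fractional moment decay]{A short proof of fractional moment decay for the one-dimensional continuum Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Hamza, Sims and Stolz that fractional moments of the Green function of the one-dimensional continuum Anderson model decay exponentially at all energies. Averaging over one coupling constant splits a negative moment of a product of transfer matrices into two factors. We apply this at both ends of each block whose transfer matrix is large. Neither Furstenberg's theorem nor any other result on random matrix products is used.
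\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The fractional moment method of Aizenman and Molchanov \cite{AM}, carried over to the continuum in \cite{AENSS, BNSS}, derives localization from exponential decay of small moments of the Green function. For the one-dimensional continuum Anderson model this decay was established at all energies by Hamza, Sims and Stolz \cite{HSS}. The purpose of this note is to prove their theorem from first principles by a much shorter argument.

The model is the random operator
\begin{equation} \label{eq:model}
H=-\frac{d^2}{dx^2}+W+V_\omega, \qquad V_\omega=\sum_{n\in\ZZ}\eta_n(\omega)f(\cdot-n),
\end{equation}
in $L^2(\RR)$. Here $W$ is real, bounded and $1$-periodic, and the single-site potential satisfies
\begin{equation} \label{eq:singlesite}
c\chi_J\le f\le C\chi_{[0,1]}
\end{equation}
for some constants $C\ge c>0$ and some interval $J\subset[0,1]$ of positive length. The coupling constants $\eta_n$ are independent, take values in a compact interval $[\eta_{\min},\eta_{\max}]$, and have a common law $\mu$ with a bounded density $\rho$.

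For a bounded interval $\Lambda$, let $H_\Lambda$ be the Dirichlet restriction of $H$ to $L^2(\Lambda)$, and put $G_\Lambda(E)=(H_\Lambda-E)^{-1}$. The indicator function of $[x,x+1]$ is called $\chi_x$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. We will prove the following.

\begin{thm} \label{thm:main}
Let $E_0\in\RR$ and $0<s<1$. There are $\gamma>0$ and $C<\infty$ such that
\begin{equation} \label{eq:main}
\EE\left(\|\chi_xG_\Lambda(E)\chi_y\|_2^s\right)\le Ce^{-\gamma|x-y|}
\end{equation}
for all $E\le E_0$, all bounded intervals $\Lambda$ with integer endpoints, and all integers $x,y\in\Lambda$.
\end{thm}

This is Theorem~1.1 of \cite{HSS}, where it is stated for sufficiently small $s$. As explained there, the arguments of \cite{AENSS} then give dynamical and spectral localization at all energies.

The proof in \cite{HSS} combines Floquet theory with results of \cite{KS} and \cite{DSS} to show that the transfer matrices generate a non-compact, strongly irreducible group. Furstenberg's theorem \cite{F} then makes the Lyapunov exponent positive. Finally, Lemma~5.2 of \cite{DSS}, a continuum version of a lemma from \cite{CKM}, turns this into decay of negative moments, locally uniformly in the energy. A brief verification of Furstenberg's hypotheses for continuum models, off a discrete set of energies, is given in \cite{B+}. A different route to dynamical localization is the continuum Kunz--Souillard method of Damanik and Stolz \cite{DS}. It estimates eigenfunction correlators through norms of integral operators. It allows non-periodic backgrounds, but assumes a continuous density and a further condition on $f$.

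Our proof rests on the inequality
\[
\EE\left(\|XTY\|^{-s}\right)\le K\,\|X\|^{-s}\,\|Y\|^{-s},
\]
where $T$ is the random transfer matrix across one site and $X$, $Y$ are arbitrary fixed matrices. It allows us to cut a product of transfer matrices at any site, at the price of a factor $K$. We cut on both sides of each block whose norm is large enough to pay for the two cuts, and nowhere else. The pieces in between cost nothing, because a matrix of determinant one has norm at least one. Hence exponential decay follows as soon as large blocks occur with positive probability, however small.

Several ingredients come from earlier work. The inequality above is a matrix form of the Pr\"ufer phase averaging in \cite[Lemma~3.2]{HSS} and is proved by the same change of variables. In \cite{HSS} this averaging is used once, to control a Wronskian. Our observation is that it also produces the decay. Using independent random factors to prevent cancellation in a long product is a known device for random walks on hyperbolic spaces \cite{BMSS, G}. With a density, the construction of pivotal times in \cite{G} is not needed. Obtaining decay from decoupling and smallness on a single scale is also the principle behind the finite-volume criteria of \cite{ASFH}. To find large blocks we use the idea of Killip and Sims \cite{KS} that growth of order $1/2$ in the coupling constant forces certain entire functions to be constant.

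Section~\ref{sec:large} shows that large blocks exist, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:remarks} comments on the scope of the argument. The four textbook facts that we need are proved in the Appendix.

\section{Large transfer matrices at all energies} \label{sec:large}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the corresponding matrix norm. Let $T(\eta,E)$ be the matrix that sends $(u(0),u'(0))^t$ to $(u(1),u'(1))^t$ for all solutions of
\begin{equation} \label{eq:ode}
-u''+(W+\eta f)u=Eu \quad\text{on } [0,1].
\end{equation}
By Picard iteration, solutions with given initial data depend continuously on $\eta$, $E$ and the data, and $T(\eta,E)$ is entire in $\eta$. Since Wronskians are constant, $\det T(\eta,E)=1$.

For real $E$, the transfer matrix of $H$ from $n$ to $n+1$ is $T_n:=T(\eta_n,E)$. These matrices are i.i.d.\ elements of $SL(2,\RR)$. In particular, every product of them has norm at least one. This includes the empty product, which is the identity.

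\begin{prop} \label{prop:large}
For every $E\in\RR$ and $R<\infty$ there is $k\ge1$ such that $\PP(\|T_k\cdots T_1\|>R)>0$.
\end{prop}

\begin{proof}
Suppose this fails for some $E$ and $R$, and write $T(\eta)=T(\eta,E)$. By continuity, every element of the semigroup $\mathcal S$ generated by $\{T(\eta):\eta\in\supp\mu\}$ has norm at most $R$. We first recall the classical fact that $\mathcal S$ then preserves an ellipse. With $\mathbb D\subset\RR^2$ the open unit disc, put
\[
U=\bigcup_{g\in\mathcal S}g\mathbb D, \qquad Q=\int_U vv^t\,dv .
\]
The set $U$ is open, bounded and non-empty, so the matrix $Q$ is positive definite. If $\eta\in\supp\mu$, then $T(\eta)U$ is contained in $U$ and has the same area. Therefore
\begin{equation} \label{eq:ellipse}
T(\eta)\,Q\,T(\eta)^t=\int_{T(\eta)U}vv^t\,dv=Q .
\end{equation}

The left side of \eqref{eq:ellipse} is entire in $\eta$, and $\supp\mu$ has an accumulation point. Hence $T(\eta)QT(\eta)^t=Q$ for all $\eta$. For real $\eta$ this says that $Q^{-1/2}T(\eta)Q^{1/2}$ is orthogonal, so $T(\cdot)$ is bounded on $\RR$. On the other hand, Lemma~\ref{lem:growth} gives $\|T(\eta)\|\le Ce^{C|\eta|^{1/2}}$ for complex $\eta$. By the Phragm\'en--Lindel\"of principle (Lemma~\ref{lem:PL}), each entry of $T(\cdot)$ is constant. This contradicts Lemma~\ref{lem:derivative}, which shows that $\partial_\eta T(\eta)\ne0$.
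\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

Fix $s\in(0,1)$ and a compact interval $I\subset\RR$. Constants may depend on $s$, $I$ and the model, and $C$ may change from one occurrence to the next. The following averaging bound is proved at the end of this section.

\begin{lem} \label{lem:cut}
There is $K<\infty$ such that
\begin{equation} \label{eq:cut}
\int\|X\,T(\eta,E)\,Y\|^{-s}\rho(\eta)\,d\eta\le K\,\|X\|^{-s}\,\|Y\|^{-s}
\end{equation}
for all $E\in I$ and all non-zero real matrices $X$ with two columns and $Y$ with two rows.
\end{lem}

Let $n_1,\dots,n_\ell$ be distinct sites and let $X_0,\dots,X_\ell\in SL(2,\RR)$ be fixed. Applying \eqref{eq:cut} to the variables $\eta_{n_\ell},\dots,\eta_{n_1}$ in turn gives
\begin{equation} \label{eq:cuts}
\EE\left(\|X_\ell T_{n_\ell}X_{\ell-1}\cdots X_1T_{n_1}X_0\|^{-s}\right)\le K^\ell\prod_{i=0}^{\ell}\|X_i\|^{-s}.
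\end{equation}
The same holds if $X_\ell$ is a non-zero row vector and $X_0$ is a non-zero column vector.

\begin{lem} \label{lem:decay}
There are $\gamma>0$ and $C<\infty$ such that, for all $E\in I$ and $n\ge0$,
\[
\EE\left(\|T_n\cdots T_1\|^{-s}\right)\le Ce^{-\gamma n}.
\]
\end{lem}

\begin{proof}
Define $R$ by $K^2R^{-s}=1/2$, and let $p_k(E)=\PP(\|T_k\cdots T_1\|>R)$. Fix $k\ge1$ and put $m=\lfloor n/(k+2)\rfloor$. Grouping the factors, we write
\[
T_n\cdots T_1=A\,(T_m^+B_mT_m^-)\cdots(T_1^+B_1T_1^-).
\]
Here each $T_j^\pm$ is a single factor, each $B_j$ is a product of $k$ consecutive factors, and $A$ collects the remaining ones.

Condition on the coupling constants that enter $B_1,\dots,B_m$. This determines the set
\[
S=\{j:\|B_j\|>R\},
\]
and the other coupling constants remain independent with density $\rho$. Apply \eqref{eq:cuts} to the $2|S|$ factors $T_j^\pm$ with $j\in S$, keeping all other factors fixed. The matrices $X_i$ are then the $B_j$ with $j\in S$, together with $|S|+1$ further products, each of norm at least one. So the conditional expectation of $\|T_n\cdots T_1\|^{-s}$ is at most $(K^2R^{-s})^{|S|}=2^{-|S|}$. The events $\{j\in S\}$ are independent and have probability $p_k(E)$. Thus
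\begin{equation} \label{eq:rate}
\EE\left(\|T_n\cdots T_1\|^{-s}\right)\le\EE\big(2^{-|S|}\big)=\left(1-\tfrac12p_k(E)\right)^{\lfloor n/(k+2)\rfloor}.
\end{equation}

By Proposition~\ref{prop:large}, each $E'\in I$ admits a $k$ with $p_k(E')>0$. By Fatou's lemma $p_k$ is lower semicontinuous, so $p_k\ge p_k(E')/2$ in a neighborhood of $E'$. Finitely many such neighborhoods cover $I$, and \eqref{eq:rate} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a deterministic $E_1<E_0$ such that $W+V_\omega\ge E_1+1$ for all $\omega$. For $E\le E_1$, Lemma~\ref{lem:low} gives $\|\chi_xG_\Lambda(E)\chi_y\|_2\le e^{1-|x-y|}$. It remains to treat $E\in I:=[E_1,E_0]$.

Let $\Lambda=[a,b]$. Taking adjoints, we may assume $x\le y$. We may also assume $y<b$, since $\chi_b$ vanishes on $L^2(\Lambda)$. Let $u_a$ and $u_b$ be real solutions of $-u''+(W+V_\omega)u=Eu$ with
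\begin{equation} \label{eq:bc}
u_a(a)=u_b(b)=0,\qquad u_a'(a)>0>u_b'(b).
\end{equation}
Their Wronskian $D=u_a'u_b-u_au_b'$ is constant, and it vanishes exactly when $E$ is an eigenvalue of $H_\Lambda$. If $D\neq0$, the integral kernel of $G_\Lambda(E)$ is
\begin{equation} \label{eq:green}
G_\Lambda(t,t';E)=\frac{u_a(\min\{t,t'\})\,u_b(\max\{t,t'\})}{D}.
\end{equation}

Normalize $u_a$ and $u_b$ so that
\[
v=\begin{pmatrix}u_a(x)\\ u_a'(x)\end{pmatrix}
\quad\text{and}\quad
w=\begin{pmatrix}-u_b'(y+1)\\ u_b(y+1)\end{pmatrix}
\]
are unit vectors. Then $v$ depends only on the $\eta_n$ with $n<x$, and $w$ only on those with $n>y$. By Lemma~\ref{lem:growth}, $|u_a|\le C$ on $[x,x+1]$ and $|u_b|\le C$ on $[y,y+1]$. Inserting this into \eqref{eq:green} and evaluating $D$ at $y+1$, we obtain
\[
\|\chi_xG_\Lambda(E)\chi_y\|_2\le \frac{C}{|D|},\qquad D=w^t\,T_y\cdots T_x\,v .
\]

If $x=y$, averaging over $\eta_x$ with \eqref{eq:cut} gives $\EE(|D|^{-s})\le K$. If $x<y$, averaging over $\eta_x$ and $\eta_y$ with \eqref{eq:cuts} and then using Lemma~\ref{lem:decay} gives
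\[
\EE\left(|D|^{-s}\right)\le K^2\,\EE\left(\|T_{y-1}\cdots T_{x+1}\|^{-s}\right)\le Ce^{-\gamma(y-x-1)}.
\]
In particular $D\ne0$ almost surely, so that $G_\Lambda(E)$ exists almost surely, and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
We may assume $\|X\|=\|Y\|=1$. Choose unit vectors $\xi$, $\zeta$ for which $w=X^t\xi$ and $v=Y\zeta$ are again unit vectors. Write
\[
w=\begin{pmatrix}\cos\psi\\ \sin\psi\end{pmatrix},\qquad
T(\eta,E)v=r(\eta)\begin{pmatrix}\cos\phi(\eta)\\ \sin\phi(\eta)\end{pmatrix},
\]
with smooth functions $r>0$ and $\phi$. Then
\[
\|XT(\eta,E)Y\|\ge|w^tT(\eta,E)v|=r(\eta)\,|\cos(\phi(\eta)-\psi)|.
\]
Lemma~\ref{lem:derivative} says that $r^2\phi'=\int_0^1fu^2>0$, where $u$ solves \eqref{eq:ode} with initial data $v$. So $r$ and $\phi'$ are positive continuous functions of $(\eta,E,v)$ on the compact set $[\eta_{\min},\eta_{\max}]\times I\times\{|v|=1\}$. Both therefore take values in a fixed interval $[1/M,M]$. The substitution $\theta=\phi(\eta)$ now bounds the left side of \eqref{eq:cut} by
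\[
M^{1+s}\|\rho\|_\infty\int_{\phi(\eta_{\min})}^{\phi(\eta_{\max})}\frac{d\theta}{|\cos(\theta-\psi)|^{s}} .
\]
The range of integration has length at most $M(\eta_{\max}-\eta_{\min})$, and $|\cos|^{-s}$ is periodic and locally integrable. Hence this is bounded uniformly in $E$, $v$ and $\psi$.
\end{proof}

\section{Remarks} \label{sec:remarks}

(i) Positivity of the Lyapunov exponent comes out as a consequence. Indeed, Lemma~\ref{lem:decay} and Jensen's inequality give $\EE(\log\|T_n\cdots T_1\|)\ge(\gamma n-\log C)/s$ for all $E\in I$.

(ii) The regularity of $\mu$ is essential for this proof, since \eqref{eq:cut} fails if $\mu$ has an atom. We do not recover the results of \cite{DSS} on Bernoulli couplings, or the description of the Furstenberg group for general non-discrete supports in \cite[Theorem~2.1]{HSS}. Neither is needed for Theorem~\ref{thm:main}.

(iii) The bound \eqref{eq:rate} is explicit in terms of $k$ and $p_k(E)$, but Proposition~\ref{prop:large} gives no estimate for these quantities. As in \cite{HSS}, we have worked at real energies only.

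\section*{Appendix: Elementary facts}

The following statements are well known. Proofs are included for completeness.

\begin{alem} \label{lem:growth}
Let $u''=qu$ on an interval of length one, where $q$ is complex-valued and $|q|\le\kappa^2$ for some $\kappa\ge1$. Then, for any two points $t_0$, $t$ of that interval,
\[
|u(t)|^2+|u'(t)|^2\le\kappa^2e^{2\kappa}\left(|u(t_0)|^2+|u'(t_0)|^2\right).
\]
In particular, $\|T(\eta,E)\|\le\kappa e^{\kappa}$ with $\kappa^2=1+\|W\|_\infty+|E|+|\eta|\,\|f\|_\infty$.
\end{alem}

\begin{proof}
The function $N=\kappa^2|u|^2+|u'|^2$ satisfies $|N'|\le4\kappa^2|u||u'|\le2\kappa N$. Hence $N(t)\le e^{2\kappa}N(t_0)$.
\end{proof}

\begin{alem} \label{lem:derivative}
Let $\eta,E\in\RR$, and let $u$ solve \eqref{eq:ode} with initial data $v\in\RR^2\setminus\{0\}$. Then
\[
\det\big(T(\eta,E)v,\ \partial_\eta T(\eta,E)v\big)=\int_0^1fu^2>0 .
\]
\end{alem}

\begin{proof}
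Let $\tilde u$ be the solution with the same initial data and coupling constant $\eta+h$. Then $(u\tilde u'-u'\tilde u)'=hfu\tilde u$. Integrate over $[0,1]$, divide by $h$ and let $h\to0$. The integral is positive by \eqref{eq:singlesite}, since $u$ cannot vanish identically on $J$.
\end{proof}

\begin{alem} \label{lem:PL}
An entire function $F$ that is bounded on $\RR$ and satisfies $|F(z)|\le Ce^{C|z|^{1/2}}$ is constant.
\end{alem}

\begin{proof}
In the closed upper half-plane we have $\operatorname{Re}\,(-iz)^{3/4}\ge|z|^{3/4}\cos(3\pi/8)$. So for $\varepsilon>0$ the function $F(z)\exp(-\varepsilon(-iz)^{3/4})$ tends to zero at infinity there, and the maximum principle bounds its modulus by $\sup_\RR|F|$. Let $\varepsilon\to0$, argue likewise in the lower half-plane, and apply Liouville's theorem.
\end{proof}

\begin{alem} \label{lem:low}
If $q:=W+V_\omega-E\ge1$ on $\Lambda=[a,b]$, then $0\le G_\Lambda(t,t';E)\le\frac12e^{-|t-t'|}$.
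\end{alem}

\begin{proof}
Take $u_a$ and $u_b$ as in \eqref{eq:bc}. By convexity, both are positive on $(a,b)$. Since $(e^t(u_a'-u_a))'=e^t(q-1)u_a\ge0$, we have $u_a'\ge u_a$, and in the same way $-u_b'\ge u_b$. For $a<t\le t'<b$ this gives $u_a(t)\le e^{t-t'}u_a(t')$ and $D\ge2u_a(t')u_b(t')>0$. Now use \eqref{eq:green}.
\end{proof}

\end{document}
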